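# A one-corrector proof of the diffusion approximation for multi-scale stochastic reaction-diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Yang stated a diffusion approximation with weak rate $\varepsilon^{1/2}$ for slow-fast reaction-diffusion systems whose coefficients are only Hölder continuous in the fast variable. We show that their two conditions on the fast noise are incompatible. Their theorem therefore has a proof of a few lines, but applies to no such system. We then prove the same rate when the fast noise is space-time white, keeping their hypotheses on the coefficients and on the slow noise. The proof uses one corrector and three derivatives of a finite-dimensional Kolmogorov equation.

## 1. Introduction

Fix $T>0$ and $\mathcal O=(0,L)$, and let $A$ be the Dirichlet Laplacian on $H=L^2(\mathcal O)$. For $\varepsilon\in(0,1)$ we study

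$$
\begin{aligned}
dX^\varepsilon&=\big(AX^\varepsilon+F(X^\varepsilon,Y^\varepsilon)+\varepsilon^{-1/2}B(X^\varepsilon,Y^\varepsilon)\big)dt+\Sigma(X^\varepsilon,Y^\varepsilon)\,dW^1,&X^\varepsilon_0&=x,\\
dY^\varepsilon&=\varepsilon^{-1}\big(AY^\varepsilon+G(X^\varepsilon,Y^\varepsilon)\big)dt+\varepsilon^{-1/2}dW^2,&Y^\varepsilon_0&=y.
\end{aligned}\tag{1.1}
$$

Here $F,B,G$ are the Nemytskii operators of $f,b,g:\mathbb R^2\to\mathbb R$, and $\Sigma(x,y)$ is multiplication by $\sigma(x(\cdot),y(\cdot))$. The Wiener processes $W^1,W^2$ are independent, with covariances $Q_1,Q_2$.

Write $P^x_t$, $\mathcal L_x$ and $\mu^x$ for the semigroup, generator and invariant measure of the frozen equation

$$dY=(AY+G(x,Y))\,dt+dW^2.\tag{1.2}$$

A bar denotes the average in $y$ under $\mu^x$. If $\bar B=0$ and $\mathcal L_x\Psi=-B$, the expected limit of $X^\varepsilon$ solves

$$d\bar X=(A\bar X+\beta(\bar X))\,dt+dM,\qquad \bar X_0=x,\tag{1.3}$$

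where $M$ is a continuous martingale with covariation $a(\bar X)\,dt$ and

$$\beta=\bar F+\overline{D_x\Psi.B},\qquad a=\overline{\Sigma Q_1\Sigma^*}+2\,\overline{B\otimes\Psi}.\tag{1.4}$$

When $B=0$ this is the averaging principle of Khasminskii [12]. It was carried over to reaction-diffusion equations in [5, 6], and rates were obtained through Poisson equations in [2, 17]. For $B\ne0$ in finite dimensions, the corrector method goes back to Papanicolaou, Stroock and Varadhan [14] and to Pardoux and Veretennikov [15]; see [16, 19] for later results.

The closest work is that of Xie and Yang [18], whose main theorem asserts the weak rate $\varepsilon^{1/2}$ for (1.1). Their argument uses the Poisson theory of [17], the Kolmogorov estimates of Bréhier and Debussche [3], and a second level of correctors. It also moves powers of $-A$ between the two arguments of a Hessian. That step requires the Hessian to commute with $A$, which does not follow from its symmetry.

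We prove two statements. Theorem 2.1 is the theorem of [18] as stated for (1.1). It holds because its hypotheses cannot all be met. Since this says nothing about any actual system, we go on to Theorem 2.2, which establishes the rate for $Q_2=I$. We do not treat other covariances $Q_2$.

The proof of Theorem 2.2 applies the corrector to the solution itself. This replaces $X^\varepsilon$, with a strong error of order $\varepsilon^{1/2}$, by a process with no singular drift. The unbounded operator enters through the commutator $D_x\Psi.Ax-A\Psi$, and Lemma 3.4 controls it by a Gaussian covariance identity. What remains is ordinary averaging, which needs only Lipschitz dependence on $x$.

Several ideas are borrowed. The perturbation of the Ornstein–Uhlenbeck semigroup and its Hilbert–Schmidt gradient bounds follow [7, 8]. Smoothing of rough functions by the noise is in the spirit of [4, 9]. Lemma 4.1 uses the standard variational equations, as in [1, 3]. No result of [3], [17] or [18] is used.

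Section 2 states the results and proves Theorem 2.1. Section 3 treats the corrector and the a priori estimates. Section 4 proves Theorem 2.2.

**Notations.** We write $\|\cdot\|$ for the norm of $H$ or of another Hilbert space, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $|\cdot|_q$ for the $L^q(\Omega)$ norm. Put $V=H^1_0(\mathcal O)$, with $\|h\|_V=\|h'\|$. The eigenpairs of $-A$ are $\alpha_n=(\pi n/L)^2$ and $e_n(\xi)=\sqrt{2/L}\sin(\pi n\xi/L)$.

The relation $u\lesssim v$ means $u\le C(1+\|y\|)^m v$, where $y$ is the current value of the fast variable. The constants $C$ and $m$ may change from line to line. They do not depend on $\varepsilon$, on the frozen slow variable, or on approximation parameters.

## 2. Assumptions and main results

As in [18], $C_b^{4,\eta}$ consists of the bounded functions $\phi(r,z)$ that have four bounded derivatives in $r$ and are $\eta$-Hölder in $z$, uniformly in $r$. We assume

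$$f,b,g,\sigma\in C_b^{4,\eta}\ \text{ for some }\eta>0,\qquad \int_H B(x,y)\,\mu^x(dy)=0\ \text{ for all }x\in H.\tag{2.1}$$

The covariances are diagonal: $Q_ie_n=\lambda_{i,n}e_n$ with $\lambda_{i,n}>0$. The standing hypotheses of [18, Section 2] include

$$\operatorname{Tr}Q_1<\infty,\qquad \operatorname{Tr}Q_2<\infty,\tag{2.2}$$

and, for some $\vartheta\ge\max(\eta,1-\eta)$,

$$\int_0^T\Lambda_t^{(1+\vartheta)/2}dt<\infty,\qquad \Lambda_t=\sup_n\frac{2\alpha_n}{\lambda_{2,n}(e^{2\alpha_nt}-1)}.\tag{2.3}$$

**Theorem 2.1** ([18, Theorem 2.1]). *Assume (2.1)–(2.3). Let $x,y\in L^8$ and $\varphi\in C_b^4(H)$, and let $\bar X$ solve the limit equation of [18]. Then*

$$\sup_{t\le T}\big|\mathbb E\varphi(X^\varepsilon_t)-\mathbb E\varphi(\bar X_t)\big|\le C\varepsilon^{1/2},\tag{2.4}$$

*with $C$ independent of $\eta$ and $\varepsilon$.*

*Proof.* We show that (2.2) and (2.3) contradict each other. For large $n$ and $0<t\le1/\alpha_n$, we have $e^{2\alpha_nt}-1<8$, so $\Lambda_t\ge\alpha_n/(4\lambda_{2,n})\ge1$. Since $\vartheta\ge1/2$,

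$$\int_0^T\Lambda_t^{(1+\vartheta)/2}dt\ \ge\ \alpha_n^{-1}\Big(\frac{\alpha_n}{4\lambda_{2,n}}\Big)^{3/4}.$$

Thus (2.3) forces $\lambda_{2,n}\ge c\,\alpha_n^{-1/3}=c'n^{-2/3}$ for large $n$, and $\operatorname{Tr}Q_2=\infty$. ∎

One of the two conditions on $Q_2$ must therefore be given up. We keep (2.3), which comes from [7], and take its basic example $Q_2=I$. In that case $\Lambda_t\le1/t$, so (2.3) holds for every $\vartheta<1$. Solutions are mild in space and weak in the probabilistic sense.

**Theorem 2.2.** *Assume (2.1), $\operatorname{Tr}Q_1<\infty$ and $Q_2=I$. Let $x\in L^4$, $y\in H$ and $\varphi\in C_b^3(H)$. Then (1.1) and (1.3) have solutions, and any solutions satisfy (2.4) with $C$ independent of $\varepsilon$.*

**Remark 2.3.** (i) The hypotheses of Theorem 2.2 can be met. If $b$ and $g$ are odd in $z$, then $\mu^x$ is symmetric and the centering condition holds. The rate does not depend on $\eta$, although our constant does.

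(ii) The drift $\beta$ and the term $2\overline{B\otimes\Psi}=\Upsilon\Upsilon^*$ are those of [18]. The other noise term is written there as $\bar\Sigma\,dW^1$, with $\bar\Sigma=(\overline{\Sigma^*\Sigma})^{1/2}$. It must instead have the covariance $\overline{\Sigma Q_1\Sigma^*}$, which is what the proof in [18] uses.

To see the difference, take $f=b=g=0$, $x=0$ and $\sigma=\sin z$. The second moment of $\langle X^\varepsilon_t,e_1\rangle$ tends to $c_t\sum_n\lambda_{1,n}\overline{\langle\Sigma e_n,e_1\rangle^2}$, where $c_t=\int_0^te^{-2\alpha_1s}ds$, and the fourth moments stay bounded. The formula in [18] gives $c_t\sum_n\lambda_{1,n}\langle\bar\Sigma e_n,e_1\rangle^2$. The terms with $n=1$ differ, by the strict Minkowski inequality, so the sums differ when $\lambda_{1,1}$ is large.

(iii) Section 2 of [18] is phrased for a diagonal operator $A$, though the model is the Laplacian. For any such $A$, the proof above shows that (2.2)–(2.3) force $\sum_n\alpha_n^{-1/3}<\infty$. This excludes second-order operators. For operators that do satisfy it, the example in (ii) refutes the printed statement, and we make no claim about a corrected one.

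## 3. Preliminaries and a priori estimates

From now on the hypotheses of Theorem 2.2 are in force. By interpolation in $r$, the first three $r$-derivatives of the coefficients are Hölder in $z$. After decreasing $\eta$, we may assume that $\eta\le1/2$ and that $b,g,b_r,g_r$ are $\eta$-Hölder in $z$.

Girsanov's theorem removes $G$ and gives weak existence and uniqueness in law for (1.1) and (1.2). Indeed, for given $Y^\varepsilon$ the slow equation has Lipschitz coefficients. Here we use that multiplication by $h$ satisfies $\|hQ_1^{1/2}\|_{HS}\le C\|h\|$.

### 3.1. Preliminaries

We use the heat semigroup bounds

$$\|e^{tA}h\|_V\le t^{-1/2}\|h\|,\qquad \|e^{tA}h\|_\infty\le Ct^{-1/4}\|h\|,\qquad \int_0^\infty\|e^{tA}h\|_V^2\,dt=\tfrac12\|h\|^2.$$

For a cylindrical Wiener process $W$ and $q\ge2$, set

$$\mathcal I(\mathsf b,\mathsf s)_t=\int_0^te^{(t-s)A}(\mathsf b_s\,ds+\mathsf s_s\,dW_s),\qquad \theta(s)=\big|\,\|\mathsf b_s\|+\|\mathsf s_s\|_{HS}\big|_q.$$

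The Burkholder inequality and the embedding $\mathcal D((-A)^{3/8})\subset L^\infty$ give, for $t\le T$,

$$|\mathcal I_t|_q^2\le C\int_0^t\theta(s)^2ds,\qquad \big|\,\|\mathcal I_t\|_\infty\big|_q^2\le C\int_0^t(t-s)^{-3/4}\theta(s)^2ds.\tag{3.1}$$

Since $\|(e^{\delta A}-1)e^{sA}\|\le\min(1,\delta/s)$, we also have

$$\theta(s)\le s^{-1/4}\quad\Longrightarrow\quad|\mathcal I_{t+\delta}-\mathcal I_t|_q\le C(\delta/t)^{1/2}.\tag{3.2}$$

Maximal regularity ([10] and [13, Theorem 1.1]) states that, with $L^q=L^q(\Omega\times(0,T))$ and $2\le q<\infty$,

$$\|A\mathcal I(\mathsf b,0)\|_{L^q(H)}\le C\|\mathsf b\|_{L^q(H)},\qquad \|\mathcal I(0,\mathsf s)\|_{L^q(V)}\le C\|\mathsf s\|_{L^q(HS)}.\tag{3.3}$$

Put $\gamma=\eta/8$ and $\omega(y)=1+\|y\|_{C_0^{1/2-2\gamma}}$. This is infinite unless $y$ is Hölder of that order and vanishes on $\partial\mathcal O$. The convolution $N_t=\int_0^te^{(t-s)A}dW^2_s$ satisfies $|N_t|_q\le Ct^{1/4}$ and $\sup_t|\omega(N_t)|_q<\infty$. Hence, if $dY=(AY+\mathsf g_t)dt+dW^2$ and $Y_0=y$, with $\mathsf g$ adapted and bounded in $H$, then

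$$|Y_t|_q\le e^{-\alpha_1t}\|y\|+C_q,\qquad |\omega(Y_t)|_q\le C_q\min\big(\omega(y),\,1+t^{-1/2}\|y\|\big).\tag{3.4}$$

After a time change this applies to $Y^\varepsilon$. The factors hidden in $\lesssim$ therefore have moments of all orders, uniformly in $t$ and $\varepsilon$.

Let $R_t\Phi(y)=\mathbb E\Phi(e^{tA}y+N_t)$, for $\Phi$ with values in a Hilbert space. We have $DR_t\Phi.h=t^{-1}\mathbb E\big[\Phi(e^{tA}y+N_t)\int_0^t\langle e^{sA}h,dW^2_s\rangle\big]$. Bessel's inequality then gives, for any constant $c$,

$$\|DR_t\Phi(y)\|_{HS}\le t^{-1/2}\big(R_t\|\Phi-c\|^2(y)\big)^{1/2}.\tag{3.5}$$

Let $\mathcal C_m$ be the space of continuous maps with $[\Phi]_m=\sup_y\|\Phi(y)\|/(1+\|y\|)^m<\infty$, and let $\mathcal C=\bigcup_{m\ge1}\mathcal C_m$. We write $\psi\in\mathcal D$ if $\psi,D\psi\in\mathcal C$ and $R_t\psi-\psi=\int_0^tR_s\Theta\,ds$ for some $\Theta\in\mathcal C$. Here $D\psi$ is measured in the Hilbert–Schmidt norm. In that case set $\mathcal L_{ou}\psi=\Theta$ and $\mathcal L_x\psi=\Theta+D\psi.G(x,\cdot)$.

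For $\psi\in\mathcal D$ and $Y$ as in (3.4),

$$d\psi(Y)=(\mathcal L_{ou}\psi+D\psi.\mathsf g)\,dt+D\psi\,dW^2.\tag{3.6}$$

To see this, note that $R_\tau\psi(y)$ is a smooth function of $e^{\tau A/2}y$. Apply the usual Itô formula to it, use $\mathcal L_{ou}R_\tau\psi=R_\tau\mathcal L_{ou}\psi$, and let $\tau\to0$ by dominated convergence.

### 3.2. The Poisson equation

**Lemma 3.1.** *Uniformly in $x$, we have $[P^x_t\Phi-\mu^x(\Phi)]_m\le Ce^{-ct}[\Phi]_m$. The function*

$$S_x\Phi(y)=\int_0^\infty\big(P_t^x\Phi(y)-P^x_t\Phi(0)\big)dt$$

*belongs to $\mathcal D$, and*

$$\mathcal L_xS_x\Phi=\mu^x(\Phi)-\Phi,\qquad [S_x\Phi]_m+[DS_x\Phi]_m\le C[\Phi]_m.$$

*Conversely, $S_x(-\mathcal L_x\psi)=\psi-\psi(0)$ for $\psi\in\mathcal D$.*

*Proof.* We use Harris' theorem in the following form. Suppose that $P\mathcal V\le c_0\mathcal V+K$ with $c_0<1$. Suppose also that any two kernels $P(y,\cdot),P(y',\cdot)$ started in $\{\mathcal V\le K'\}$, where $K'>2K/(1-c_0)$, have a common part of mass $\alpha>0$. Then $P$ has a unique invariant measure, and $P^n$ converges to it geometrically in the supremum norm with weight $1+\mathcal V$. The constants depend only on $c_0,K,K',\alpha$. This is [11, Theorems 1.2 and 1.3], whose proof uses the minorization only for two starting points at a time.

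Take $P=P_1^x$ and $\mathcal V=\|y\|^m$. The drift condition follows from (3.4). The process $Y_t-(1-t)e^{tA}y$ starts at $0$, ends at $Y_1$ at time $1$, and has the bounded extra drift $G+e^{tA}y$. So, for $y$ in a ball, $P(y,\cdot)$ is the law of $N_1$ under a Girsanov density $\mathcal E_y$ with $\mathbb E|\log\mathcal E_y|\le C$. Jensen's inequality gives $\mathbb E\min(\mathcal E_y,\mathcal E_{y'})\ge e^{-2C}$, which is the required common mass.

This proves the first claim and the bound on $S_x\Phi$. The Girsanov formula also shows that $P_t^x\Phi$, and hence $S_x\Phi$, is continuous.

By (3.5), for large $\lambda$ the map $\psi\mapsto\int_0^\infty e^{-\lambda t}R_t(\Theta+D\psi.G)\,dt$ is a contraction for the norm $[\psi]_m+[D\psi]_m$. Its fixed point lies in $\mathcal D$ and solves $\lambda\psi-\mathcal L_x\psi=\Theta$. By (3.6) it equals $\int_0^\infty e^{-\lambda t}P^x_t\Theta\,dt$. For $\Theta=\Phi-\mu^x(\Phi)+\lambda S_x\Phi$, this integral is $S_x\Phi$, which gives the equation and the gradient bound. The converse follows by taking expectations in (3.6). ∎

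Set

$$\Psi(x,\cdot)=S_xB(x,\cdot),\qquad \mathcal F=F+D_x\Psi.B,\qquad \Gamma=(\Sigma Q_1^{1/2},D_y\Psi).$$

Because $B$ is centered, adding a differentiable function of $x$ to $\Psi$ does not change (1.4).

Call $\Phi(x,y)$ *tame of order $k$* if it is continuous in $y$, satisfies $\|\Phi\|\lesssim1$ and $\|\Phi(x,y)-\Phi(x',y)\|\lesssim\|x-x'\|$, and its derivatives along $L^\infty$ satisfy

$$\|D_x^j\Phi.(h_1,\dots,h_j)\|\lesssim\|h_1\|\,\|h_2\|_\infty\cdots\|h_j\|_\infty,\qquad 1\le j\le k.$$

For $j=k$ we ask only for the corresponding Lipschitz bound on $D_x^{k-1}\Phi$. The maps $F,B,G$ and $\Sigma Q_1^{1/2}$ are tame of order four.

**Lemma 3.2.** *If $\Phi$ is tame of order $k\le4$, then so are $S_x\Phi$ and $D_yS_x\Phi$. Moreover, $\beta=\mu^x(\mathcal F)$ and $a=\mu^x(\Gamma\Gamma^*)=\tilde\Gamma\tilde\Gamma^*$, where $\beta$ and the Hilbert–Schmidt operator $\tilde\Gamma$ are tame of order three.*

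*Proof.* Apply the last assertion of Lemma 3.1 to $S_{x'}\Theta$, for $\Theta\in\mathcal C$. This gives

$$S_x\Theta-S_{x'}\Theta=S_x\big[DS_{x'}\Theta.(G(x,\cdot)-G(x',\cdot))\big].$$

Hence $S_x\Phi$ and its $y$-gradient are Lipschitz in $x$, and

$$D_x(S_x\Phi).h=S_x\big[D_x\Phi.h+D_yS_x\Phi.(D_xG.h)\big].\tag{3.7}$$

Induction proves the first claim. Since $B$ and its derivatives along $L^\infty$ take values in $L^\infty$, the maps $\mathcal F$ and $\Gamma$ are tame of order three.

Let $\mu=N(0,(-2A)^{-1})$ and $U(x,y)=\int_{\mathcal O}\int_0^{y(\xi)}g(x(\xi),z)\,dz\,d\xi$, so that $D_yU=G$. Gaussian integration by parts gives, for scalar $\psi,\chi\in\mathcal D$,

$$\int\chi\,\mathcal L_x\psi\;e^{2U}d\mu=-\frac12\int\langle D\psi,D\chi\rangle\,e^{2U}d\mu.$$

The choice $\chi=1$, $\psi=S_x\Theta$ shows that $\mu^x=\pi_x\mu$, with $\pi_x=e^{2U}/\mu(e^{2U})$. Taking for $\psi,\chi$ components of $\Psi$ gives $2\overline{B\otimes\Psi}=\overline{D_y\Psi D_y\Psi^*}$. Thus $a=\mu^x(\Gamma\Gamma^*)$.

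Now define

$$\tilde\Gamma(x)k=\int\sqrt{\pi_x(y)}\,\Gamma(x,y)k(y)\,\mu(dy),\qquad k\in L^2(\mu;H\oplus H).$$

Then $\tilde\Gamma\tilde\Gamma^*=a$, and $\|\tilde\Gamma\|_{HS}$ is the $L^2(\mu;HS)$ norm of $\sqrt{\pi_x}\,\Gamma$. The function $U$ obeys the tame bounds with the factor $C\|y\|$. So $\pi_x$ and $\sqrt{\pi_x}$ obey them with the factor $Ce^{C\|y\|}$, which lies in every $L^q(\mu)$. The claims on $\beta$ and $\tilde\Gamma$ follow. ∎

In particular, (1.3) has a solution with $dM=\tilde\Gamma(\bar X)\,dW$, because its coefficients are bounded and Lipschitz.

### 3.3. Spatial regularity of the corrector

In this subsection the slow variable $x$ is fixed and smooth, and $S=S_x$.

**Lemma 3.3.** *For $p\in H$, the gradient $Z=D_y\langle\Psi,p\rangle$ satisfies $\|Z\|_V+\|DZ\|_{HS}\lesssim\|p\|$.*

*Proof.* Let $\|p\|=1$ and $\psi=\langle\Psi,p\rangle$. Then

$$\psi=R_1\psi+\int_0^1R_t\Theta\,dt,\qquad \Theta=\langle B,p\rangle+\langle G,Z\rangle.$$

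We have $DR_t\Theta=e^{tA/2}R_{t/2}(DR_{t/2}\Theta)$. By (3.5), a bound $\|DR_t\Theta\|\lesssim t^{-1/2+\nu}$ for $t\le1$ therefore implies

$$\|DR_t\Theta\|_V+\|D^2R_t\Theta\|_{HS}\lesssim t^{-1+\nu}.\tag{3.8}$$

The same identity controls $R_1\psi$.

By (3.5) we may take $\nu=0$. Since $\min(t^{-1/2},t^{-1}s)\le t^{-3/4}s^{1/2}$, it follows that $Z$ is $\frac12$-Hölder. Hence $\Theta$ is $\eta$-Hölder, in both cases with polynomially growing constants. Now use (3.5) with $c=\Theta(e^{tA}y)$, together with $|N_t|_q\le Ct^{1/4}$. This allows $\nu=\eta/4$, for which (3.8) is integrable. ∎

The next lemma is the key step. It allows an integration by parts in $\xi$ without differentiating the rough function $y(\xi)$.

**Lemma 3.4.** *Let $\phi$ be one of $b,b_r,g_r$. Let $Z:H\to V$ satisfy $\|Z\|_V+\|DZ\|_{HS}\lesssim1$, and let $h\in C^1[0,L]$. Then*

$$\Phi(y)=\int_{\mathcal O}\big(\phi(x,y)h'+\phi_r(x,y)x'h\big)Z(y)\,d\xi$$

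*satisfies $|S\Phi|\lesssim\|h\|$.*

*Proof. Step 1: the scalar factor.* Let $\tau\le1$, $d(\xi)=\operatorname{dist}(\xi,\partial\mathcal O)$ and $\rho=\min(\sqrt\tau,d)$. Write $k_\tau(\xi)\in H$ for the Dirichlet heat kernel and $\kappa_\tau(\xi)$ for the variance of $N_\tau(\xi)$. Then

$$\kappa_\tau\ge c\rho,\qquad|\kappa_\tau'|\le C,\qquad\|k_\tau(\xi)\|\le C\rho\,\tau^{-3/4},\qquad\|\partial_\xi k_\tau(\xi)\|\le C\tau^{-3/4}.$$

The last two bounds follow from the sine series. The first two follow from $\kappa_\tau(\xi)=\int_0^\tau(\mathsf p_{2s}(0)-\mathsf p_{2s}(2\xi))\,ds$, where $\mathsf p$ is the $2L$-periodic heat kernel. Furthermore, $\|(e^{\tau A}y)'\|_\infty\le C\tau^{-1/4-\gamma}\omega(y)$.

Let $K(r,z,\kappa)$ be the convolution of $\phi(r,\cdot)$ with $N(0,\kappa)$. For $i+j\ge1$ we have $|\partial_z^i\partial_\kappa^jK|\le C\kappa^{(\eta-i-2j)/2}$. Put

$$n_\tau(y,\xi)=\mathbb E\,\phi\big(x(\xi),(e^{\tau A}y+N_\tau)(\xi)\big)=K\big(x(\xi),e^{\tau A}y(\xi),\kappa_\tau(\xi)\big).$$

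Its $y$-gradient is $Dn_\tau=K_z\,k_\tau(\xi)$. Let $\partial^\circ$ denote the $\xi$-derivative with the argument $x(\xi)$ held fixed. Using $\rho\le\sqrt\tau$ and $\eta/4=2\gamma$, we obtain

$$|\partial^\circ n_\tau|\le C\omega\rho^{-1}\tau^\gamma,\qquad\|Dn_\tau\|\le C\tau^{-1/2+\gamma},\qquad\|\partial^\circ Dn_\tau\|\le C\omega\rho^{-1}\tau^{-1/2+\gamma}.\tag{3.9}$$

*Step 2: the product.* Put $Z_\tau=R_\tau Z$, and regard $DZ_\tau$ as an $H$-valued function of $\xi$. We have $\|Z_\tau\|_V\lesssim1$ and $\|DZ_\tau\|_{L^2(\mathcal O;H)}\lesssim1$. Applying (3.5) in $V$ gives $\|DZ_\tau\|_{H_0^1(\mathcal O;H)}\lesssim\tau^{-1/2}$. Hardy's inequality $\|v/d\|\le C\|v\|_V$ then yields

$$\|Z_\tau/\rho\|+\|DZ_\tau/\rho\|_{L^2(\mathcal O;H)}\lesssim\tau^{-1/2}.\tag{3.10}$$

For fixed $\xi$, the Itô isometry for the martingale representations of the two factors gives

$$R_t(\phi Z)=n_tZ_t+\int_0^tR_{t-\tau}\langle Dn_\tau,DZ_\tau\rangle\,d\tau.$$

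The same identity holds with $\phi_r$ in place of $\phi$. Insert both into $R_t\Phi$ and integrate by parts in $\xi$. The boundary terms vanish because $Z_\tau$ and $DZ_\tau$ do, and the terms containing $x'$ cancel. Hence

$$R_t\Phi=-\big\langle h,\partial^\circ(n_tZ_t)\big\rangle-\int_0^tR_{t-\tau}\big\langle h,\partial^\circ\langle Dn_\tau,DZ_\tau\rangle\big\rangle\,d\tau.$$

By (3.9) and (3.10),

$$\|\partial^\circ(n_tZ_t)\|\lesssim\omega\,t^{-1/2+\gamma},\qquad\|\partial^\circ\langle Dn_\tau,DZ_\tau\rangle\|\lesssim\omega\,\tau^{-1+\gamma}.$$

With (3.4) we conclude that $|R_t\Phi|\lesssim\omega\,t^{-1/2+\gamma}\|h\|$ for $t\le1$.

*Step 3: the drift.* Write $R_t=R_{t/2}R_{t/2}$ and use (3.4) and (3.5). This gives

$$|R_t\Phi|\lesssim t^{-1+\gamma}\|h\|,\qquad\|DR_t\Phi\|\lesssim\omega\,t^{-1+\gamma}\|h\|.$$

So $\psi=\int_0^1R_t\Phi\,dt\in\mathcal D$ satisfies $|\psi|\lesssim\|h\|$. Moreover $-\mathcal L_x\psi=\Phi-\Theta$, where $\Theta=R_1\Phi+D\psi.G$ and $|\Theta|\lesssim\omega\|h\|$. By Lemma 3.1,

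$$S\Phi=\psi-\psi(0)+S\Theta.$$

For $t\le1$, (3.4) gives $|P_t^x\Theta|\lesssim t^{-1/2}\|h\|$. For $t\ge1$, apply the ergodic bound to $P_1^x\Theta$. Together these give $|S\Theta|\lesssim\|h\|$. ∎

**Lemma 3.5.** *For smooth $x\in V$, $p\in V$ and $0<\tau\le T$,*

$$|\langle D_x\Psi.Ax,p\rangle|\lesssim\|x\|_V\|p\|_V+\|x\|_V^2\|p\|+\int_{\mathcal O}|x'|^2|p|\,d\xi,\tag{3.11}$$

$$\|Ae^{\tau A}\Psi\|\lesssim\tau^{-3/4}+\tau^{-1/2}\|x\|_V.\tag{3.12}$$

*Proof.* Let $Z$ be as in Lemma 3.3. By (3.7),

$$\langle D_x\Psi.Ax,p\rangle=S\int(b_rp+g_rZ)\,x''\,d\xi.$$

Apply Lemma 3.4 with $h=x'$ to the pairs $(b_r,p)$ and $(g_r,Z)$. Up to an error $\lesssim\|x\|_V\|p\|_V$, the right side equals $-S\int(b_{rr}p+g_{rr}Z)|x'|^2d\xi$. Since $\|Z\|_\infty\lesssim\|p\|$, (3.11) follows.

For (3.12), take $p=e^{\tau A}p_0$ with $\|p_0\|=1$, and let $\chi=\min(1,d/\sqrt\tau)$. Then $\|\chi\|_V\le C\tau^{-1/4}$ and $\|1-\chi\|\le C\tau^{1/4}$. Lemma 3.4 for the pair $(b,\chi)$, with $h=p'$, gives

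$$|\langle\Psi,\chi p''\rangle|\lesssim(\tau^{-1/4}+\|x\|_V)\,\tau^{-1/2}.$$

Since $b$ is bounded, we also have $|\langle\Psi,(1-\chi)p''\rangle|\lesssim\|1-\chi\|\,\|p''\|\lesssim\tau^{-3/4}$. Adding the two bounds proves (3.12). ∎

### 3.4. Moment estimates

We drop the superscript $\varepsilon$, put $v_t=e^{tA}x$, and take $W=(Q_1^{-1/2}W^1,W^2)$. Let $J=e^{\delta A}$ with $\delta>0$. In this subsection $\Psi$ and its derivatives are evaluated at $(JX,Y)$, and $F,B,G,\Sigma$ at $(X,Y)$, unless other arguments are shown.

The process $JX$ is an Itô process in $V\subset L^\infty$, and $W^1$ and $W^2$ are independent. The regularization used for (3.6) therefore justifies Itô's formula for $\sqrt\varepsilon\,\Psi(JX,Y)$. We solve that formula for $\varepsilon^{-1/2}B\,dt$ and substitute into the mild form of (1.1). The result is

$$X=\hat X^\delta+\mathcal I(\mathsf r,0)+\sqrt\varepsilon\,\big[\mathcal I(D_x\Psi.AJX,0)-A\mathcal I(\Psi,0)+\mathcal R\big],\tag{3.13}$$

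where

$$
\begin{aligned}
\hat X^\delta&=v+\mathcal I\big(F+D_x\Psi.JB,\ (\Sigma Q_1^{1/2},D_y\Psi)\big),\\
\mathsf r&=\varepsilon^{-1/2}\big[B-B(JX,Y)+D_y\Psi.(G-G(JX,Y))\big],\\
\mathcal R_t&=e^{tA}\Psi(Jx,y)-\Psi+\mathcal I\Big(D_x\Psi.JF+\tfrac12\sum_n\lambda_{1,n}D_x^2\Psi.(J\Sigma e_n,J\Sigma e_n),\ (D_x\Psi.J\Sigma Q_1^{1/2},0)\Big)_t.
\end{aligned}
$$

By Lemma 3.2, $\|\mathsf r\|\lesssim\varepsilon^{-1/2}\|X-JX\|$ and $|\mathcal R_t|_q\le C_q$. We use (3.13) twice, first with $\delta=\varepsilon$ and then with $\delta\to0$.

**Lemma 3.6.** *For every $q<\infty$, $\ \sup_\varepsilon\mathbb E\int_0^T\|X_t-v_t\|_V^q\,dt<\infty$.*

*Proof.* Call a process *controlled* in a space if its norm there is bounded in every $L^q(\Omega\times(0,T))$, uniformly in $\varepsilon$. Write $X=v+X^0+X^1$, with $X^1=\varepsilon^{-1/2}\mathcal I(B,0)$. By (3.3), $X^0$ is controlled in $V$ and $\sqrt\varepsilon AX^1$ is controlled in $H$.

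Take $\delta=\varepsilon$. Then

$$\|\mathsf r_t\|+\sqrt\varepsilon\,\|D_x\Psi.AJX_t\|\lesssim t^{-1/2}\|x\|+\|X^0_t\|_V+\sqrt\varepsilon\,\|AX^1_t\|.$$

The convolutions of these two drifts are controlled in $V$, by (3.3) and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. So is $\hat X^\delta-v$. The process $\mathcal R-A\mathcal I(\Psi,0)$ is controlled in $H$, again by (3.3).

Since $\sqrt\varepsilon\|Jh\|_V\le\|h\|$, (3.13) shows that $JX^1$ is controlled in $V$. Finally, $\|(1-J)X^1\|_V\le\sqrt\varepsilon\|AX^1\|$. ∎

**Lemma 3.7** (Strong fluctuation estimate). *The process $\hat X=v+\mathcal I(\mathcal F(X,Y),\Gamma(X,Y))$ satisfies*

$$\sup_{t\le T}|X_t-\hat X_t|_2\le C\sqrt\varepsilon.$$

*Proof.* For fixed $\varepsilon$, as $\delta\to0$, we have $\hat X^\delta_t\to\hat X_t$ and $\mathcal I(\mathsf r,0)_t\to0$ in $L^2(\Omega;H)$. It suffices to bound the bracket in (3.13) uniformly in $t,\delta,\varepsilon$.

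Put $\tilde X=X-v$ and $w_s=C(1+\|Y_s\|)^m$. Use (3.12), and use (3.11) with $p=e^{(t-s)A}p_0$, $\|p_0\|=1$. The first two terms of the bracket then have norm at most

$$\int_0^tw_s\Big[(t-s)^{-3/4}+(t-s)^{-1/2}\|X_s\|_V+\|v_s\|_V^2+(t-s)^{-1/4}\|\tilde X_s\|_V^2\Big]ds+\Big\|\int_0^tw_s\,e^{(t-s)A}|(Jv_s)'|^2ds\Big\|.$$

The first integral is bounded in $L^2(\Omega)$. This follows from Hölder's inequality, Lemma 3.6, $\|v_s\|_V\le s^{-1/2}\|x\|$ and $\int_0^\infty\|v_s\|_V^2ds=\frac12\|x\|^2$.

In the second term, the factor multiplying $w_s$ is deterministic and nonnegative. Minkowski's inequality at each $\xi$ therefore replaces $w_s$ by $\sup_s|w_s|_2$. Since $(\partial_s-A)(Jv_s)^2=-2|(Jv_s)'|^2$,

$$0\le2\int_0^te^{(t-s)A}|(Jv_s)'|^2ds\le e^{tA}(Jx)^2.$$

The right side has $H$-norm at most $\|x\|_{L^4}^2$. ∎

## 4. Diffusion approximation

### 4.1. Kolmogorov equation

Let $\Pi_n$ be the projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. Consider

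$$d\bar X^n=(A\bar X^n+\Pi_n\beta(\bar X^n))\,dt+\Pi_n\tilde\Gamma(\bar X^n)\,dW,\qquad\bar X^n_0=z\in H_n,$$

and set $u_n(t,z)=\mathbb E\varphi(\bar X^n_t)$. This function is a classical solution of the finite-dimensional equation

$$\partial_tu_n=\langle Az+\beta(z),Du_n\rangle+\tfrac12\operatorname{Tr}\big(a(z)D^2u_n\big),\qquad u_n(0,\cdot)=\varphi.\tag{4.1}$$

**Lemma 4.1.** *Uniformly in $n$ and $t\le T$, the pair $\Xi=(Du_n,D^2u_n)$ is bounded in operator norm. For $t+\delta\le T$ it satisfies*

$$\|\Xi(t+\delta,z)-\Xi(t,z')\|\le C\|z-z'\|+C(1+\|z\|)(\delta/t)^{1/2}.$$

*Proof.* Mollification on $H_n$ preserves the tame bounds, so we may assume that $\beta,\tilde\Gamma,\varphi$ are smooth. Let $\zeta^h,\zeta^{hk},\zeta^{hkl}$ be the derivatives of $\bar X^n$ in unit directions $h,k,l$. By (3.1) and Gronwall's lemma, for every $q$,

$$|\zeta_t^h|_q\le C,\qquad\big|\,\|\zeta^h_t\|_\infty\big|_q\le\ell_h(t):=\|e^{tA}h\|_\infty+C.$$

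We have $\ell_h(t)\le Ct^{-1/4}$. We also have $\int_0^T\ell_h^4\,dt\le C$, because $\|e^{tA}h\|_\infty^2\le2\|e^{tA}h\|_V$.

By Lemma 3.2, the source terms in the linear equation for $\zeta^{hk}$ have $L^q(\Omega)$ norm at most $C\ell_k$. Hence $|\zeta_t^{hk}|_q\le C$. The source terms for $\zeta^{hkl}$ then have norm at most $C(\ell_k\ell_l+\ell_h+\ell_k+\ell_l)$, which is bounded in $L^2(0,T)$. Hence $|\zeta_t^{hkl}|_q\le C$. The chain rule now bounds the first three derivatives of $u_n$.

By (3.2), the increments of $\zeta^h$ and $\zeta^{hk}$ over $[t,t+\delta]$ are at most $C(\delta/t)^{1/2}$ in $L^q(\Omega)$. The same holds for $\bar X^n$, with an extra factor $1+\|z\|$. Inserting these bounds in

$$Du_n.h=\mathbb E\,D\varphi.\zeta^h,\qquad D^2u_n.(h,k)=\mathbb E\big[D^2\varphi.(\zeta^h,\zeta^k)+D\varphi.\zeta^{hk}\big]$$

gives the estimate in time. ∎

### 4.2. Proof of Theorem 2.2

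**Lemma 4.2** (Weak fluctuation estimate). *Let $\phi(x,y)$ take values in a Banach space, be tame of order one, and satisfy $\bar\phi=0$. Let $\Xi_t$ be a bounded adapted process in the dual space, and put*

$$\Delta(t)=\sup_{t\le s\le t+\varepsilon}\big(|X_s-X_t|_2+|\Xi_s-\Xi_t|_2\big).$$

*Then*

$$\Big|\mathbb E\int_0^T\Xi_t\big(\phi(X_t,Y_t)\big)dt\Big|\le C\varepsilon+C\int_0^{(T-\varepsilon)^+}\Delta(t)\,dt.$$

*Proof.* Let $\psi_t(x,\cdot)=S_x[\Xi_t(\phi(x,\cdot))]$. This function is linear in $\Xi_t$, and Lipschitz in $x$ by Lemma 3.2. The functions

$$e(t)=\mathbb E\,\Xi_t(\phi(X_t,Y_t)),\qquad\chi(t)=\mathbb E\,\psi_t(X_t,Y_t)$$

are bounded. Apply (3.6) on $[t,t+\varepsilon]$ with $\Xi_t$ and $X_t$ frozen:

$$\mathbb E\,\psi_t(X_t,Y_{t+\varepsilon})-\chi(t)=\frac1\varepsilon\,\mathbb E\int_t^{t+\varepsilon}\Big[-\Xi_t(\phi(X_t,Y_s))+D_y\psi_t(X_t,Y_s).\big(G(X_s,Y_s)-G(X_t,Y_s)\big)\Big]ds.$$

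The term containing $G$ is at most $C\Delta(t)$. Unfreezing $\Xi_t$ and $X_t$ in the other terms costs at most the same amount. Hence

$$\Big|\chi(t+\varepsilon)-\chi(t)+\frac1\varepsilon\int_t^{t+\varepsilon}e(s)\,ds\Big|\le C\Delta(t).$$

Integrate over $t\in(0,T-\varepsilon)$. The $\chi$ terms telescope to $O(\varepsilon)$, and the last term gives $\int_0^Te\,ds+O(\varepsilon)$. If $T\le\varepsilon$, the claim follows from the boundedness of $e$. ∎

*Proof of Theorem 2.2.* Existence was shown in Section 3. All constants below are uniform over terminal times in $(0,T]$, so it suffices to treat time $T$. Put

$$\Xi_t=\Xi(T-t,\Pi_n\hat X_t),\qquad\phi=\big(\mathcal F-\beta,\ \tfrac12(\Gamma\Gamma^*-a)\big).$$

We measure the second component of $\phi$ in trace norm and pair it with $D^2u_n$ by the trace. By Lemma 3.2, $\phi$ is centered and tame of order one.

Apply the finite-dimensional Itô formula to $u_n(T-t,\Pi_n\hat X_t)$. By (4.1) and the Lipschitz continuity of $\beta$ and $a$,

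$$\big|\mathbb E\varphi(\Pi_n\hat X_T)-u_n(T,\Pi_nx)\big|\le\Big|\mathbb E\int_0^T\Xi_t(\phi(X_t,Y_t))\,dt\Big|+C\int_0^T\mathbb E\|X_t-\Pi_n\hat X_t\|\,dt.\tag{4.2}$$

For $t\le s\le t+\varepsilon$, (3.2) gives $|\hat X_s-\hat X_t|_2\le C(\varepsilon/t)^{1/2}$. Lemmas 3.7 and 4.1 then yield

$$\Delta(t)\le C\sqrt\varepsilon\,\big(t^{-1/2}+(T-\varepsilon-t)^{-1/2}\big).$$

By Lemma 4.2, the first term on the right of (4.2) is at most $C\sqrt\varepsilon$, uniformly in $n$. By Lemma 3.7, the limit of the second term as $n\to\infty$ is also at most $C\sqrt\varepsilon$.

Now let $\bar X$ be any solution of (1.3). The same Itô formula gives

$$\big|\mathbb E\varphi(\Pi_n\bar X_T)-u_n(T,\Pi_nx)\big|\le C\int_0^T\mathbb E\|\bar X_t-\Pi_n\bar X_t\|\,dt\longrightarrow0.$$

Therefore $|\mathbb E\varphi(\hat X_T)-\mathbb E\varphi(\bar X_T)|\le C\sqrt\varepsilon$. Since $\varphi$ is Lipschitz, Lemma 3.7 lets us replace $\hat X_T$ by $X_T^\varepsilon$, and (2.4) follows. ∎
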